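\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\G}{\Gamma}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}

\title{An asymptotically sharp bound on the parameter $\beta$ of a distance-regular graph with classical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, $b\ge2$, $D\ge3$, that is neither a Grassmann graph nor a bilinear forms graph, and put $r=1+b+\cdots+b^{D-1}$. Lv and Koolen proved that $\beta/r$ is bounded by a quantity of order $\alpha b^2+b^3$.

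We prove that $\beta\le\max\{2\alpha br+\alpha+2b(b+1),\,5r\}$. For $\alpha\ge2$ we also prove that $\beta$ exceeds $\alpha br$ by at most a term independent of $D$. The twisted Grassmann graphs have $\beta=\alpha br+b$, so the coefficient $\alpha b$ is best possible for $\alpha=b$. As a consequence, the graphs $J_q(n,D)$ with $n\ge2D+2$ and $Bil_q(D\times e)$ with $e\ge D+2$ are determined by their intersection numbers, with at most five exceptions.
\end{abstract}

\section{Introduction}
Our terminology is that of \cite{bcn,dkt}. Let $\G$ be a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$ and $D\ge3$, and put $r=1+b+\cdots+b^{D-1}$. The case $b=1$ was settled by Terwilliger \cite[Theorem 6.1.1]{bcn}, and we take $b\ge2$.

Suppose that $\G$ is neither a Grassmann graph nor a bilinear forms graph. Metsch \cite[Corollary 1.3]{metsch} bounded $\beta/r^2$ in terms of $\alpha$ and $b$. He also proved $\beta<\frac83(b^2+2b)r$ for $\alpha=b$, and $\beta<\frac1{2b-1}(2b^4+2b^3+2b^2+b-1)r$ for $\alpha=b-1$. Lv and Koolen \cite[Theorem 1]{LK} obtained a bound linear in $r$ for every $\alpha$, namely
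\[
\beta<\tfrac{2b+4}{2b+3}\max\{(b+2)(\alpha b+b+\alpha),\ b^3+2b^2+3b-1\}\,r .
\]
In the other direction, the twisted Grassmann graphs of Van Dam and Koolen \cite{vDK} exist for every prime power $b$ and have $\alpha=b$ and $\beta=\alpha br+b$.

We prove two bounds. The first is explicit and improves all the bounds above for every $D\geq 3$. The second has the same coefficient of $r$ as the twisted Grassmann graphs.

\begin{theorem}\label{main1}
A distance-regular graph $\G$ with classical parameters $(D,b,\alpha,\beta)$, $b\ge2$ and $D\ge3$, satisfies one of the following:
\begin{enumerate}
\item $\G$ is a Grassmann graph;
\item $\G$ is a bilinear forms graph;
\item $\beta\le\max\{2\alpha br+\alpha+2b(b+1),\ 5r\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
There is an absolute constant $\gamma$ such that, for $\alpha\ge2$, Item (3) of Theorem~\ref{main1} can be replaced by
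\[
\beta\le\alpha br+c_2^{\,\gamma},\qquad\text{where } c_2=(b+1)(\alpha+1).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $q$ be a prime power and $D\ge3$. The following graphs are determined by their intersection numbers:
\begin{enumerate}
\item the Grassmann graphs $J_q(n,D)$ with $n\ge2D+2$, except possibly $J_2(8,3)$ and $J_2(10,4)$;
\item the bilinear forms graphs $Bil_q(D\times e)$ with $e\ge D+2$, except possibly $Bil_2(D\times(D+2))$ for $D=3,4,5$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Metsch \cite{metsch95} proved Corollary~\ref{cor}(1) apart from $J_3(2D+2,D)$, $J_2(2D+2,D)$ and $J_2(2D+3,D)$. The last family was settled by Koolen, Lv and Gavrilyuk \cite{KLG}; see \cite{GK25} for further results in large diameter. The range $n\ge2D+2$ cannot be extended to $n=2D+1$, by \cite{vDK}.
\item Corollary~\ref{cor}(2) was known for $q\ge3$, $e\ge D+3$ and for $q=2$, $e\ge D+4$ \cite{metsch}. For $b=2$, $\alpha=1$ and small $\beta$, see \cite{GK19} and the recent work of Gavrilyuk and Vidali \cite{GV}.
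\item Theorem~\ref{main2} is optimal up to its additive term when $\alpha=b$ is a prime power. We do not determine that term. In particular, we do not decide whether $\beta\le b^2r+b$ holds in this case, and we do not claim optimality for $\alpha\ne b$.
\end{enumerate}
\end{remark}

As in \cite{metsch,LK}, the plan is to find large cliques, to show that they are Delsarte cliques, and to identify the resulting geometry. In the first step we replace the claw bound by an inequality derived from Terwilliger's balanced set condition and kite formula \cite{T1,T2}. The second step is a quantitative version of the incidence matrix argument of \cite[Proposition 19]{LK}, which originates in \cite{LTK}. The third step uses the strongly regular subgraphs of \cite{LK} and, following Huang \cite{huang} and Metsch, a theorem of Sprague \cite{sprague}.

The paper is arranged as follows. Section 2 collects preliminaries. Section 3 produces a large clique on every edge, and Section 4 gives a criterion for $\G$ to be geometric. Section 5 treats geometric graphs. Section 6 contains the finer analysis of cliques needed for Theorem~\ref{main2}. The main results are proved in Section 7.

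\section{Definitions and preliminaries}
We write $\G_i(x)$ for the set of vertices at distance $i$ from $x$, and $\G(x)=\G_1(x)$. The subgraph induced on $\G(x)$ is $\Delta_x$.

\subsection{Classical parameters}
Put $[i]=(b^i-1)/(b-1)$, so that $r=[D]$. From now on $\G$ is distance-regular with diameter $D\ge3$ and intersection numbers
\[
b_i=(r-[i])(\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1]),
\]
where $b\ge2$. Then $b$ is an integer and $\alpha\ge0$ \cite[Proposition 7, Lemma 8]{LK}. We have
\[
k=\beta r,\qquad \lambda:=a_1+1=\beta+\alpha(r-1),\qquad k-b_2=(b+1)(\lambda-\alpha b).
\]
A vertex outside a maximal clique has at most $c_2$ neighbours in it. Hence two distinct maximal cliques share at most $c_2$ vertices.

The smallest eigenvalue of $\G$ is $-r$. Its standard sequence is given by $u_0=1$ and $u_{i+1}=-u_i(1+\alpha[i])/(\beta-\alpha[i])$, and every clique has at most $\beta+1$ vertices \cite[Lemmas 9 and 10]{LK}. Cliques of size $\beta+1$ are \emph{Delsarte cliques}. The graph $\G$ is \emph{geometric} if some set of Delsarte cliques covers every edge exactly once.

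The next result is Terwilliger's, in the form given by Gavrilyuk and Koolen.

\begin{lemma}[{\cite[Theorem 4.2, Proposition 4.3]{GK15}}]\label{poly}
Every non-principal eigenvalue $\eta$ of $\Delta_x$ satisfies
$(\eta+b+1)(\eta+1)(\eta+1-\alpha(r-1))(\eta+1-\beta+\alpha)\le0$.
\end{lemma}

\subsection{The balanced set condition}
\begin{lemma}\label{bal}
There are unit vectors $\hat x$, $x\in V(\G)$, with $\langle\hat x,\hat y\rangle=b^{-d(x,y)}$. If $d(x,w)=h\ge1$, then for all $i,j$,
\begin{equation}\label{eqbal}
\sum_{z\in\G_i(x)\cap\G_j(w)}\hat z\ -\sum_{z\in\G_j(x)\cap\G_i(w)}\hat z\ =\ p^h_{ij}\,\frac{b^{-i}-b^{-j}}{1-b^{-h}}\,(\hat x-\hat w).
\end{equation}
\end{lemma}
\begin{proof}
By \cite[Corollary 8.4.2]{bcn}, $\G$ is $Q$-polynomial with respect to $\theta_1=[D-1](\beta-\alpha)-1$, whose standard sequence is $1-\zeta+\zeta b^{-i}$ with
\[
\zeta=\frac{b(k-\theta_1)}{(b-1)k}=\frac{\beta b^D+b(\alpha[D-1]+1)}{\beta(b^D-1)}>1.
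\]
Let $x\mapsto\bar x$ be the standard representation for $\theta_1$, and put $\hat x=\zeta^{-1/2}(\bar x,\sqrt{\zeta-1})$. For the vectors $\bar x$, Equation~\eqref{eqbal} is the balanced set condition \cite[Theorem 3.3]{T1}. In the extra coordinate both sides vanish.
\end{proof}

We need three consequences. The third is Terwilliger's kite formula \cite{T2}, whose short proof we include. For an edge $xy$ let $S(xy)=\G(x)\cap\G(y)$ and $P_i(x,y)=\G_i(x)\cap\G_{i-1}(y)$. For $u\in S(xy)$ let $e(u)$ be the number of vertices of $S(xy)\setminus\{u\}$ not adjacent to $u$.

\begin{lemma}\label{triple}
Let $xy$ be an edge.
\begin{enumerate}
\item If $d(w,x)=d(w,y)=h$ and $1\le h\le D-1$, then
\[|\G(w)\cap\G_{h+1}(x)\cap\G_h(y)|=b^{h-1}|S(xy)\cap\G_{h+1}(w)|.\]
\item If $w\in P_i(x,y)$ and $2\le i\le D$, then
\[|\G(w)\cap\G_{i-1}(x)\cap\G_{i-1}(y)|=b^{i-2}|S(xy)\cap\G_{i-1}(w)|.\]
\item If $u\in S(xy)$ and $2\le i\le D$, then the proportion of the vertices of $P_i(x,y)$ at distance $i-1$ from $u$ is $[i-1]e(u)/b_1$.
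\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2), let $n$ and $s$ be the cardinalities on the left and on the right.

(1) Apply \eqref{eqbal} to $x,w$ with indices $1,h+1$, and take the inner product with $\hat y$. This gives
\[
b^{-2}(b_h+(b-1)s)-b^{-h-1}(b_h+(b-1)n)=b_h(b^{-2}-b^{-h-1}),
\]
so $n=b^{h-1}s$.

(2) Do the same with indices $1,i-1$. The first sum contains $\hat y$, and exactly $c_{i-1}$ vertices in the second sum are at distance $i-2$ from $y$. Hence
\begin{multline*}
b^{-2}\bigl(c_i+b^2-1+(b-1)s\bigr)-b^{-i}\bigl(c_i+(b^2-1)c_{i-1}+(b-1)n\bigr)\\
=b[i-2](1+\alpha[i-1])(b^{-1}-b^{1-i}).
\end{multline*}
Multiply by $b^i/(b-1)$ and use $[i]-b^2[i-2]=b+1$ to get
\[
n=b^{i-2}(s+b+1)+(b+1)\bigl([i-2](1+\alpha[i-1])-c_{i-1}\bigr)=b^{i-2}s.
\]

(3) Let $\pi_i(x,y)$ be the proportion in question, and let $m_i(x,y)$ be the mean of $\hat z$ over $P_i(x,y)$. Then $\langle m_i(x,y),\hat u\rangle=b^{-i}(1+(b-1)\pi_i(x,y))$, and $\pi_2(x,y)=\pi_2(y,x)=e(u)/b_1$.

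For $i\ge3$, sum \eqref{eqbal} with indices $i,i-2$ over all $w\in P_2(x,y)$. The first sum covers each vertex of $P_i(x,y)$ exactly $c_{i-1}$ times, and the second covers each vertex of $P_{i-1}(y,x)$ exactly $b_{i-1}$ times. So
\[
m_i(x,y)-m_{i-1}(y,x)=b^{2-i}(m_2(x,y)-\hat x).
\]
The inner product with $\hat u$ gives $\pi_i(x,y)=b\,\pi_{i-1}(y,x)+e(u)/b_1$, and (3) follows by induction.
\end{proof}

\section{The common neighbours of an edge}
Let $F(xy)=\sum_{u\in S(xy)}e(u)$ be the number of ordered pairs of distinct non-adjacent vertices in $S(xy)$. Both main theorems rest on the following bound.

\begin{theorem}\label{F}
Every edge $xy$ satisfies $F(xy)\le(\beta-\alpha)\bigl(\alpha(b+1)(r-1)+b^2\bigr)$.
\end{theorem}
\begin{proof}
Let $w\in P_D(x,y)$. Of the $c_D$ neighbours of $w$ in $\G_{D-1}(x)$, exactly $c_{D-1}$ lie in $\G_{D-2}(y)$. By Lemma~\ref{triple}(2),
\[
|S(xy)\cap\G_{D-1}(w)|\le\frac{c_D-c_{D-1}}{b^{D-2}}=b+\alpha(b+1)[D-1].
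\]
By Lemma~\ref{triple}(3), the mean of the left side over $w$ is $[D-1]F(xy)/b_1$. Now use $b_1=b[D-1](\beta-\alpha)$ and $b[D-1]=r-1$.
\end{proof}

\begin{lemma}\label{clique}
Let $S$ be a graph on $a$ vertices in which distinct non-adjacent vertices have at most $\nu$ common neighbours, where $\nu<a$. If $S$ has fewer than $(a-\nu)^2/2$ ordered pairs of such vertices, then $S$ has a clique with more than $(a+\nu)/2$ vertices.
\end{lemma}
\begin{proof}
Let $e(u)$ be the number of non-neighbours of $u$ other than $u$. Non-adjacent $u,v$ satisfy $e(u)+e(v)\ge a-\nu$. So the vertices with $e(u)<(a-\nu)/2$ form a clique, possibly empty. Extend it to a maximal clique $U$, of size $m$. Each $v\notin U$ has $e(v)\ge(a-\nu)/2$ and at most $\nu$ neighbours in $U$. Therefore
\[
\sum_u e(u)\ge(a-m)\Bigl(\frac{a-\nu}2+\max\{m-\nu,0\}\Bigr).
\]
The right side is at least $(a-\nu)^2/2$ for $m\le\nu$. On the interval $[\nu,(a+\nu)/2]$ it is concave in $m$, with value $(a-\nu)^2/2$ at both ends. So $m>(a+\nu)/2$.
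\end{proof}

\section{Partial linear spaces with long lines}
Let $k_i=|\G_i(x)|$ and $\kappa=\sum_{i=0}^Dk_iu_i^2$. If $\beta\ge\alpha r$, then
\[
\frac{k_{i+1}u_{i+1}^2}{k_iu_i^2}=\frac{r-[i]}{\beta-\alpha[i]}\cdot\frac{1+\alpha[i]}{1+b[i]}\le\frac r\beta\max\{1,\alpha/b\}.
\]
Summing a geometric series, we obtain for $t>1$:
\begin{equation}\label{kappa}
\text{if }\beta\ge\alpha r\text{ and }\beta\ge tr\max\{1,\alpha/b\},\text{ then }\kappa\le\frac t{t-1}.
\end{equation}

\begin{theorem}\label{pls}
Let $\mathcal C$ be a set of cliques covering every edge of $\G$ exactly once. If $|C|(|C|-1)>\kappa k$ for all $C\in\mathcal C$, then $\G$ is geometric.
\end{theorem}
\begin{proof}
Let $s_z$ be the number of members of $\mathcal C$ through $z$, and let $s=\max_z s_z$. If $s\le r$, then all members are Delsarte cliques, because $k=\beta r$. So assume $s>r$. Some $C\in\mathcal C$ has size $c\le1+k/s$. Put $\epsilon=1-(c-1)/\beta$, so that $\epsilon\ge(s-r)/s>0$.

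Let $A$ be the adjacency matrix. The matrix $U=(u_{d(x,y)})$ is a multiple of the projection onto the $(-r)$-eigenspace, and $U^2=\kappa U$. Hence $v=U\mathbf 1_C$ satisfies
\[
Av=-rv,\qquad \mathbf 1_C^{\top}v=c\epsilon,\qquad v^{\top}v=\kappa c\epsilon.
\]
Since $\sum_{B\in\mathcal C}\mathbf 1_B\mathbf 1_B^{\top}=A+\operatorname{diag}(s_z)$, we get
\[
(c\epsilon)^2\le\sum_{B\in\mathcal C}(\mathbf 1_B^{\top}v)^2=\sum_z(s_z-r)v_z^2\le(s-r)\kappa c\epsilon\le s\kappa c\epsilon^2 .
\]
Thus $c\le s\kappa$ and $c(c-1)\le\kappa k$, a contradiction.
\end{proof}

\begin{proposition}\label{crit}
Assume that $\beta\ge\alpha br$, that $\beta\ge4r$ if $\alpha\ge1$, and that $\beta\ge5r$ if $\alpha<1$. Put $P=\beta-\alpha$ and $R=r-1$. If
\begin{equation}\label{eqcrit}
\bigl(P+\alpha R-b(\alpha+1)\bigr)^2>2P\bigl(\alpha(b+1)R+b^2\bigr),
\end{equation}
then $\G$ is geometric.
\end{proposition}
\begin{proof}
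Apply Lemma~\ref{clique} to $S(xy)$ with $a=a_1$ and $\nu=c_2-2$. Here $a-\nu=P+\alpha R-b(\alpha+1)>0$. By Theorem~\ref{F}, every edge lies in a maximal clique of size $c>(a_1+c_2+2)/2$. This clique is unique, since the sizes of two maximal cliques through an edge sum to at most $a_1+2+c_2$.

Moreover, $4c(c-1)>(a_1+c_2)^2\ge(\beta+\alpha r)^2$. If $\alpha\ge1$, the right side is at least $\frac{25}4k$, and $\kappa\le\frac43$ by \eqref{kappa}. If $\alpha<1$, it is at least $5k$, and $\kappa\le\frac54$. In both cases Theorem~\ref{pls} applies.
\end{proof}

\section{Geometric distance-regular graphs}
In this section $\G$ is geometric. We call the chosen Delsarte cliques \emph{lines}, and their vertices \emph{points}. For $x\ne w$, let $[x,w]$ be the set of lines through $x$ at distance $d(x,w)-1$ from $w$, and put $[x,x]=\emptyset$. We use the following facts from \cite{LK}.
\begin{itemize}
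\item[(G1)] $\alpha$ is an integer with $0\le\alpha\le b$, and $|[x,w]|=[d(x,w)]$. A line at distance $j$ from $w$ has $1+\alpha[j]$ points at distance $j$ from $w$, and $j\le D-1$ (Lemmas 3, 5, 10 and 11).
\item[(G2)] If $\alpha=0$, then $\beta\le b^2$ (Proposition 12 and the proof of Corollary 24).
\item[(G3)] Let $\alpha\ge1$ and $\beta>(r-\alpha-1)\alpha b+\alpha$. Any two vertices at distance $2$ lie in a unique geodetically closed subgraph of diameter $2$ that contains every line it meets twice. With these lines it is a geometric strongly regular graph with classical parameters $(2,b,\alpha,\beta)$ (Theorems 22 and 26). We call it a \emph{quad}.
\item[(G4)] In (G3), if $\alpha\le b-2$, then $\beta\le\frac12b(b+1)(c_2+1)+\alpha$. This is Neumaier's claw bound \cite{neumaier} applied to a quad (Theorem 13).
\end{itemize}

\begin{theorem}\label{geo}
Let $\G$ be geometric with $\beta>\alpha br$. If $\alpha=b$, then $\G$ is a Grassmann graph. If $\alpha=b-1$, then $\G$ is a bilinear forms graph. Otherwise $\alpha=0$ and $\beta\le b^2$, or $1\le\alpha\le b-2$ and $\beta\le\frac12b(b+1)(c_2+1)+\alpha$.
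\end{theorem}
\begin{proof}
The last sentence follows from (G1)--(G4). Put $q=b$.

Let $\alpha=q$. Lines have at least $q^2+q+1$ points, and points are on more than $q+1$ lines. A point at distance $1$ from a line is on exactly $q+1$ lines meeting it, and $|[x,w]|=q+1$ when $d(x,w)=2$. By the theorem of Ray-Chaudhuri and Sprague \cite[Theorem 9.3.9]{bcn}, a connected partial linear space with these properties has a Grassmann graph as its point graph.

Now let $\alpha=q-1$. A \emph{subspace} is a non-empty connected set of points containing every line that it meets twice. Its \emph{dimension} is one less than the least number of points generating it, and a \emph{plane} has dimension $2$. Sprague \cite{sprague} proved that a connected partial linear space of finite dimension at least $3$ is an attenuated space if
\begin{itemize}
\item every plane is a net;
\item the intersection of two subspaces is connected or empty;
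\item two planes in a subspace of dimension $3$ never share exactly one point.
\end{itemize}
The point graph of a finite attenuated space is a bilinear forms graph, so it suffices to check these conditions.

A line at distance $j$ from $w$ has $q^j$ \emph{near} points, at distance $j$ from $w$. Its other points are \emph{far}. In particular, quads are nets of order $\beta+1$ and degree $q+1$.

Two lines through $x$ lie in a unique quad, namely the quad of two non-adjacent points on them. So the quads make the set $\Pi_x$ of lines through $x$ into a linear space with blocks of size $q+1$. We call its subspaces \emph{flats}. A flat $U$ and one further element generate a flat with at least $q|U|+1$ elements.

\claim{1} \emph{Each set $[x,w]$ is a flat.}

Let $h=d(x,w)\ge2$, and let $Q$ be the quad of two lines in $[x,w]$. If $d(w,Q)\le h-2$, then all of $Q$ is within distance $h$ of $w$, so all lines of $Q$ through $x$ are in $[x,w]$.

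Suppose that $d(w,Q)=h-1$. Every line of $Q$ is then at distance $h-1$ or $h$ from $w$. For $z\in Q$, let $a(z)$ count the lines of $Q$ through $z$ at distance $h-1$ from $w$. The function
\[
\xi=\sum_{z\in\ell\subset Q}\mathbf 1_\ell-(\beta+1)\mathbf 1_{\{z\}}-\frac q{\beta+1}\mathbf 1_Q
\]
sums to zero on every line of $Q$. The Gram matrix of $(\hat y)_{y\in Q}$ is $q^{-2}(J+(q-1)NN^{\top})$, where $N$ is the incidence matrix of $Q$. Hence $\sum_y\xi(y)\hat y=0$.

Take the inner product with $\hat w$. A line at distance $j$ from $w$ contributes $1-q^{-1}+(\beta+1)q^{-j-1}$. Therefore $q^{-d(w,z)}-(q-1)q^{-h-1}a(z)$ does not depend on $z\in Q$. A point at distance $h-1$ from $w$ has $a(z)=q+1$. Comparing it with $x$ gives $a(x)=1$, whereas $a(x)\ge2$. This proves Claim 1.

\claim{2} \emph{Let $\ell$ be a line at distance $j\ge1$ from $w$, with distinct near points $y,y'$ and a far point $z$. Then $[w,z]$ is generated by $[w,y]\cup[w,y']$.}

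The flats $[w,y]$ and $[w,y']$ have $[j]$ elements and lie in $[w,z]$, which has $q[j]+1$ elements. So we only need them to be different.

By Lemma~\ref{triple}(1), $w$ has at least $q^{j-1}(\beta+1-q^j)$ neighbours in $\G_{j+1}(y)\cap\G_j(y')$. They lie on lines through $w$ outside $[w,y]$. If $[w,y]=[w,y']$, each of these $r-[j]$ lines contains fewer than $q^j$ of them. Then $\beta+1-q^j<q(r-[j])$, so $\beta<qr$, a contradiction. This proves Claim 2.

\claim{3} \emph{The subspaces containing $x$ are exactly the sets $T(x,U)=\{w:[x,w]\subseteq U\}$, where $U$ is a flat of $\Pi_x$.}

The set $T(x,U)$ contains the geodesics from $x$ to each of its points. By Claim 2 it contains every line that it meets twice. So it is a subspace, and its lines through $x$ are those in $U$.

Conversely, let $T$ be any subspace. If $T$ contains two meeting lines, then it contains their quad, because two meeting lines generate a net of degree at least $3$. So the lines of $T$ through a point form a flat. Their number is $1+qn$, where $n$ counts the quads in $T$ on any one of them. By connectivity this number is the same at all points of $T$.

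Let $x\in T$, and let $U$ be the flat of lines of $T$ through $x$. A point $w\in T(x,U)$ with $d(x,w)\ge2$ is on a line with at least two points closer to $x$. Induction on the distance therefore gives $T(x,U)\subseteq T$. Both subspaces have $|U|$ lines through each of their points, so they are equal. This proves Claim 3.

\medskip
Next, take a block $[x,w]$ of $\Pi_x$, with $d(x,w)=2$, and a line $\ell\in\Pi_x$ outside it. Let $z\in\ell\cap\G_3(w)$. By Claim 2 the subspace $T(w,[w,z])$ contains $\ell$. By Claim 3 it equals $T(x,U)$ for a flat $U\supseteq[x,w]\cup\{\ell\}$ with $q^2+q+1$ elements. Thus any three non-collinear elements of $\Pi_x$ generate a projective plane. So $\Pi_x$ is a projective space of order $q$ and rank $D$.

Define the rank of $T(x,U)$ to be the rank of $U$; it does not depend on the choice of $x$ in the subspace. We check that rank equals dimension. A subspace of rank $n$ is generated by $x$ and one further point on each of $n$ independent lines. Conversely, start with the one-point subspaces of a generating set. As long as two current subspaces meet or are joined by an edge, replace them by the subspace that they generate. By Claim 3 this does not increase the sum of the numbers $\mathrm{rank}+1$. So $n+1$ points generate a subspace of rank at most $n$.

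Hence the whole space has dimension $D$, and the planes are the quads. The other two conditions hold because $T(x,U)\cap T(x,U')=T(x,U\cap U')$ and any two lines of a projective plane meet.
\end{proof}

\section{Big cliques}
Throughout this section we assume
\begin{equation}\label{range}
\alpha\ge2,\qquad \alpha br\le\beta\le2\alpha br+\alpha+2b(b+1).
\end{equation}
We write $O(f)$ for a quantity of absolute value at most $c_2^{\,\gamma_0}f$, where $\gamma_0$ is an absolute constant. Thus $\alpha$, $b$ and $c_3$ are $O(1)$, while $\lambda$ and $k-b_2$ are $O(r)$. We also assume that $r$ is \emph{large}, meaning that it exceeds a sufficiently high absolute power of $c_2$. By \eqref{range},
\begin{equation}\label{Lambda}
\Lambda:=\frac{\lambda^2}k\ge\frac{\alpha(b+1)^2}b-O(1/r).
\end{equation}

The first lemma is an argument of Bose--Laskar type, combined with Lemma~\ref{poly}.

\begin{lemma}\label{big}
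There is $K=O(1)$ such that the maximal cliques with at least $K$ vertices, called \emph{big cliques}, have the following properties.
\begin{enumerate}
\item All but $O(1)$ vertices of $S(xy)$ lie in exactly one big clique through the edge $xy$, and the sizes of these cliques sum to $\lambda+O(1)$.
\item Every big clique has at least $\alpha r-O(1)$ vertices.
\item An edge lies in at most $b+1$ big cliques, and two big cliques share at most $b+1$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be the adjacency matrix of $\Delta_x$ plus the identity. The vectors $\hat y-\hat x/b$, $y\in\G(x)$, have Gram matrix $(b-1)b^{-2}(M+bI)$. So $\Delta_x$ has smallest eigenvalue at least $-b-1$, and has no induced $K_{1,s}$ with $s>(b+1)^2$.

(1) Let $v_1,\dots,v_s$ be a largest coclique in $S(xy)$, so that $s\le(b+1)^2$. The vertices of $S(xy)$ adjacent to $v_i$ and to no other $v_j$ form a clique. At most $s^2c_2$ vertices are adjacent to two of the $v_i$. So at most $s$ maximal cliques through $xy$ cover all but $O(1)$ vertices of $S(xy)$, and every other maximal clique through $xy$ has size $O(1)$. Choose $K$ above this size. Discarding cliques of size less than $K$ loses $O(1)$ vertices, and the overlaps have size $O(1)$.

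(2) Put $p=\alpha(r-1)$, and choose $K>1+2c_2\lambda/p$ as well. By Lemma~\ref{poly}, $M$ has no eigenvalue in $(0,p)$, so $M^2-pM$ is positive semidefinite. Let $C$ be a big clique through $x$ and $n=|C|-1$. Evaluating at $\mathbf 1_{C\setminus\{x\}}$ gives $pn^2\le n^3+c_2\lambda n$, that is, $n(p-n)\le c_2\lambda$. The choice of $K$ forces $n>p/2$. Hence $p-n<2c_2\lambda/p=O(1)$.

(3) Suppose that $j\ge2$ big cliques have $m+1\ge2$ common vertices. By the proof of (1), $j=O(1)$. Let $f$ be the mean of $\hat z$ over the common vertices, and let $g$ be the mean of the $j$ centroids of the cliques. Only $O(r)$ pairs of vertices taken from two different cliques are equal or adjacent. So
\[
\langle f,f\rangle=\frac{b+m}{b(m+1)},\qquad\langle f,g\rangle=\frac1b+O(1/r),\qquad\langle g,g\rangle=\frac{b+j-1}{jb^2}+O(1/r).
\]
The Cauchy--Schwarz inequality gives $(b-1)(b-m(j-1))\ge-O(1/r)$. By integrality $m(j-1)\le b$, which implies both statements.
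\end{proof}

\begin{lemma}\label{tight}
If some edge lies in $b+1$ big cliques, then $\beta\le\alpha br+O(1)$.
\end{lemma}
\begin{proof}
Let $C_0,\dots,C_b$ be the big cliques through $xy$. By Lemma~\ref{big}(1), $F(xy)=\lambda^2-\sum_i|C_i|^2+O(r)$. By Lemma~\ref{big}(2) and convexity,
\[
\sum_i|C_i|^2\le b(\alpha r)^2+(\lambda-\alpha br)^2+O(r).
\]
So $F(xy)\ge\alpha br\,(2\beta-(b-1)\alpha r)-O(r)$. Theorem~\ref{F} gives $F(xy)\le\alpha(b+1)\beta r+O(r)$. Together these yield $(b-1)\beta\le(b-1)\alpha br+O(1)$.
\end{proof}

For a big clique $C$ put $\sigma(C)=|C|/\lambda$. Both $1/\sigma(C)$ and $1/(1-\sigma(C))$ are $O(1)$, since $r\le|C|\le\beta+1$. For $w\notin C$ put $\phi(w)=|\G(w)\cap C|$. With $c=|C|$, $\sigma=\sigma(C)$ and $\psi=\Lambda\sigma(1-\sigma)=c(\lambda-c)/k$, double counting gives
\begin{equation}\label{moments}
\begin{split}
\Phi&:=\sum_{w\notin C}\phi(w)=c(k-c+1),\\
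\sum_{w\notin C}\phi(w)(\phi(w)-1)&=c(c-1)(\lambda-c+1)=\psi\Phi+O(r^2).
\end{split}
\end{equation}
The next inequality will exclude cliques of intermediate size.

\begin{proposition}\label{gap}
Let $C$ be a big clique, $\sigma=\sigma(C)$ and $0\le\tau\le1$. Suppose that every other big clique sharing an edge with $C$ has at most $\tau\lambda+O(1)$ vertices. Then
\[
1+\Lambda(1-\sigma)\bigl(1-(1-\sigma)\tau\bigr)\le\frac{c_2}{1+b\sigma}+O(1/r).
\]
\end{proposition}
\begin{proof}
Call a vertex \emph{close} to a big clique if it is within distance $2$ of all its vertices. A vertex that is not close is within distance $2$ of at most $c_3$ of them. Hence, if more than $c_3$ vertices of a big clique $B$ are close to $C$, then every vertex of $C$ is close to $B$, and so every vertex of $B$ is close to $C$.

Let $X$ be the set of vertices outside $C$ that are close to $C$. It contains every $w\notin C$ with $\phi(w)>0$, and $|X|\le2k+p^1_{22}=O(r^3)$, because $p^1_{22}=b_1a_2/c_2$. Let $\mathcal B$ be the set of big cliques $B\ne C$ contained in $X\cup C$, and let $\mathcal B(w)$ consist of those through $w$. Every big clique other than $C$ that meets $C$ is in $\mathcal B$.

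\claim{1} \emph{For $w\in X$ we have $|\mathcal B(w)|=O(1)$, and all but $O(1)$ vertices of $\G(w)\cap X$ lie in exactly one member of $\mathcal B(w)$.}

Choose $x\in C\cap\G_2(w)$. Let $W$ be the set of the $k-b_2=O(r)$ neighbours of $w$ within distance $2$ of $x$. Let $\mathcal A$ be the set of big cliques through $w$ to which $x$ is close. They lie in $W\cup\{w\}$, so $|\mathcal A|=O(1)$ by Lemma~\ref{big}.

Let $Y$ be the set of vertices of $\G(w)\cap\G_2(x)$ in no member of $\mathcal A$. For $y\in Y$, each big clique through $wy$ has at most $c_3$ vertices in $W$. So $y$ has $O(1)$ neighbours in $Y$. For a coclique $Y'\subseteq Y$, the vectors $\hat y-\hat w/b$, $y\in Y'$, are orthogonal, have norm less than $1$, and have inner product $b^{-2}-b^{-3}$ with $\hat x$. Bessel's inequality gives $|Y'|=O(1)$. Hence $|Y|=O(1)$.

Finally, $\G(w)\cap X\subseteq W$ and $\mathcal B(w)\subseteq\mathcal A$, and each member of $\mathcal A\setminus\mathcal B(w)$ has at most $c_3$ vertices in $X$. This proves Claim 1.

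\claim{2} \emph{For $w\in X$,}
\[
|\G(w)\cap X|=\lambda+bc+O(1),\qquad\sum_{w'\in\G(w)\cap X}\phi(w')=(\lambda-c)\phi(w)+c_2c+O(1).
\]

Let $x,y\in C\cap\G_2(w)$ be distinct. By Lemma~\ref{triple}(1), the number of neighbours of $w$ within distance $2$ of both $x$ and $y$ is
\[
k-b_2-b\,|S(xy)\cap\G_3(w)|.
\]
Average over all such pairs $(x,y)$; there are at least $r^2$ of them. A neighbour of $w$ that is not close to $C$ is counted for at most $c_3^2$ pairs, and $k=O(r^2)$. So the average is $|\G(w)\cap X|+O(1)$.

On the other hand, $S(xy)\setminus C$ has $\lambda-c+1$ vertices. For fixed $x$, only $O(r)$ vertices of $\G(x)\setminus C$ are within distance $2$ of $w$, and each is adjacent to at most $c_2$ choices of $y$. So $|S(xy)\cap\G_3(w)|$ has average $\lambda-c+O(1)$. Since $k-b_2=(b+1)\lambda+O(1)$, the first formula follows.

The sum in the second formula equals
\[
\sum_{y\in C}|(\G(w)\cap\G(y))\setminus C|=\phi(w)(\lambda-\phi(w))+(c-\phi(w))(c_2-\phi(w)).
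\]
This proves Claim 2.

\medskip
Sum $\phi(w')$ over all ordered edges $(w,w')$ in $X$, in two ways. Claim 2 gives
\[
(\lambda+bc)\Phi=(\lambda-c)\Phi+c_2c|X|+O(r^3),
\]
so $\Phi=(\alpha+1)|X|+O(r^2)$. Put $\delta(w)=\phi(w)-\alpha-1$. By \eqref{moments},
\[
E:=\sum_{w\in X}\delta(w)^2=(\psi-\alpha)\Phi+O(r^2).
\]
Let $\rho=(\alpha+1)/(1+b\sigma)$. For $B\in\mathcal B$ define
\[
n(B)=|B\cap C|,\qquad f(B)=\sum_{w\in B\cap X}\delta(w),\qquad g(B)=(n(B)-\rho)|B|.
\]
For $w\in X$, Claims 1 and 2 and Lemma~\ref{big}(1) give
\begin{gather*}
\sum_{B\in\mathcal B(w)}|B|=\lambda+bc+O(1),\qquad\sum_{B\in\mathcal B(w)}n(B)|B|=\lambda\phi(w)+O(1),\\
\sum_{B\in\mathcal B(w)}f(B)=(\lambda-c)\delta(w)+O(1),\qquad\sum_{B\in\mathcal B(w)}g(B)=\lambda\delta(w)+O(1).
\end{gather*}
Multiply the last two formulas by $\delta(w)$ and sum over $X$:
\[
\sum_{B\in\mathcal B}f(B)^2=(1-\sigma)\lambda E+O(r^3),\qquad\sum_{B\in\mathcal B}f(B)g(B)=\lambda E+O(r^3).
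\]
Now sum the first two formulas over $X$. As $|B|=|B\cap X|+O(1)$ and $\sum_B|B|=O(r^3)$, we obtain
\[
\rho\sum_{B\in\mathcal B}|B|^2=\lambda\Phi+O(r^3),\qquad\sum_{B\in\mathcal B}n(B)|B|^2=\lambda\Phi+O(r^3).
\]
Summing over the ordered edges of $C$ and using the hypothesis,
\[
\sum_{B\in\mathcal B}n(B)(n(B)-1)|B|^2\le c^2(\lambda-c)\tau\lambda+O(r^3)=\tau\psi\lambda\Phi+O(r^3).
\]
Since $(n-\rho)^2=n(n-1)+(1-2\rho)n+\rho^2$, it follows that
\[
\sum_{B\in\mathcal B}g(B)^2\le(\tau\psi+1-\rho)\lambda\Phi+O(r^3).
\]
Expand $\sum_B\bigl(f(B)-(1-\sigma)g(B)\bigr)^2\ge0$ and divide by $(1-\sigma)\lambda\Phi$, noting that $\lambda\Phi\ge r^4$. This gives
\[
\psi-\alpha\le(1-\sigma)(\tau\psi+1-\rho)+O(1/r).
\]
Substitute $\psi=\Lambda\sigma(1-\sigma)$ and $\alpha+1-(1-\sigma)\rho=c_2\sigma/(1+b\sigma)$, and divide by $\sigma$.
\end{proof}

\begin{proposition}\label{lines}
If every edge lies in at most $b$ big cliques, then $\G$ is geometric.
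\end{proposition}
\begin{proof}
By Lemma~\ref{big}(1), every edge lies in a big clique $C$ with $\sigma(C)\ge1/b-O(1/r)$. We show that this forces $\sigma(C)>3/5$.

\medskip\noindent\textbf{Case $b\ge3$.} For $0\le\sigma\le1$ put $\tau(\sigma)=\min\{\sigma,1-\sigma\}$ and
\[
H(\sigma)=\frac{(b+1)^2}b(1+b\sigma)(1-\sigma)\bigl(1-(1-\sigma)\tau(\sigma)\bigr)-(b+1)-\frac{b(1-\sigma)}2 .
\]
If Proposition~\ref{gap} applies with $\tau=\tau(\sigma)$, then \eqref{Lambda} and $\alpha\ge2$ give $H(\sigma)\le O(1/r)$.

On $[1/b,1/2]$, replacing $1-(1-\sigma)\sigma$ by $3/4$ gives a concave lower bound for $H$. Its values at the two ends are
\[
1-\frac{3(b+1)}{2b^2}\ge\frac13\qquad\text{and}\qquad H(1/2)=\frac{3b^2-8b-1+6/b}{16}\ge\frac14 .
\]
On $[1/2,1-1/b]$ the function $H$ is concave, because $\epsilon(1-\epsilon^2)(b+1-b\epsilon)$ is concave for $0\le\epsilon\le1/2$. Also $H(1-1/b)=\frac12-\frac{2b+1}{b^3}\ge\frac{13}{54}$. So $H>1/5$ on $[1/b,1-1/b]$. Since $H$ has Lipschitz constant $O(1)$, there is $\eta>0$ with $1/\eta=O(1)$ such that $H\ge1/10$ on $[1/b-2\eta,\,1-1/b+2\eta]$.

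By Lemma~\ref{big}(1), Proposition~\ref{gap} always applies with $\tau=1-\sigma$. So no big clique has $1/2\le\sigma(C)\le1-1/b+2\eta$.

Suppose that some big clique has $1/b-\eta\le\sigma(C)\le1/2$, and take a largest one. Another big clique $B$ sharing an edge with $C$ has
\[
\sigma(B)\le1-\sigma(C)+O(1/r)<1-1/b+2\eta.
\]
Hence $\sigma(B)<1/2$, and so $\sigma(B)\le\sigma(C)$. Thus Proposition~\ref{gap} applies with $\tau=\sigma(C)$, a contradiction. Therefore $\sigma(C)\ge1/b-\eta$ implies $\sigma(C)>1-1/b\ge2/3$.

\medskip\noindent\textbf{Case $b=2$.} Let $C$ be a big clique. Call $w\notin C$ \emph{regular} if each triangle $wyy'$ with $y,y'\in C$ lies in exactly one big clique. By Lemma~\ref{big}(1), only $O(r^2)$ vertices outside $C$ are not regular.

Suppose that a regular $w$ has $\phi(w)\ge4$, and fix $y_1\in\G(w)\cap C$. At most two big cliques pass through $wy_1$, and they cover $\G(w)\cap C$. So one of them, say $B$, contains three vertices $y_1,y_2,y_3$ of $C$, and no more by Lemma~\ref{big}(3). Take $y_4\in(\G(w)\cap C)\setminus B$. The big cliques on the triangles $wy_4y_i$, $i=1,2,3$, are distinct by regularity. So the edge $wy_4$ lies in three big cliques, a contradiction.

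Hence $\phi(w)\le3$ for regular $w$, and \eqref{moments} gives $\psi\le2+O(1/r)$. As $\Lambda\ge9-O(1/r)$, we get $\sigma(C)(1-\sigma(C))<6/25$. So $\sigma(C)\notin[2/5,3/5]$.

\medskip
In both cases every edge lies in a big clique with more than $3\lambda/5$ vertices, and in only one by Lemma~\ref{big}(1). The size $c$ of such a clique satisfies $c(c-1)\ge\frac9{25}\Lambda k-O(r)>3k$. Since $\kappa\le4/3$ by \eqref{kappa}, Theorem~\ref{pls} applies.
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{main1}]
Assume that Item (3) fails, and put $P=\beta-\alpha$, $R=r-1$ and $g=b(\alpha+1)$. Then $P>2\alpha bR+2g+2b^2$. The left side of \eqref{eqcrit} minus its right side equals
\[
P\,(P-2\alpha bR-2g-2b^2)+(\alpha R-g)^2>0.
\]
So $\G$ is geometric by Proposition~\ref{crit}, and Theorem~\ref{geo} applies. Its last alternatives are impossible. Indeed $b^2<5r$, and for $\alpha\ge1$,
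\[
\tfrac12b(b+1)(c_2+1)+\alpha\le\tfrac12\alpha b(b+1)(2b+3)+\alpha\le2\alpha b(b^2+b+1)\le2\alpha br.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\G$ be neither a Grassmann graph nor a bilinear forms graph, with $\alpha\ge2$. We may assume $\beta>\alpha br$. Then \eqref{range} holds by Theorem~\ref{main1}. If $r$ is not large, then $\beta=O(1)$ and we are done.

Let $r$ be large. If some edge lies in $b+1$ big cliques, then $\beta\le\alpha br+O(1)$ by Lemma~\ref{tight}. Otherwise $\G$ is geometric by Lemma~\ref{big}(3) and Proposition~\ref{lines}, and Theorem~\ref{geo} gives $\beta=O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The graph $J_q(n,D)$ has classical parameters $(D,q,q,q[n-D])$, and $Bil_q(D\times e)$ has classical parameters $(D,q,q-1,q^e-1)$. Two graphs from these families with the same classical parameters are isomorphic. In the stated ranges Item (3) of Theorem~\ref{main1} fails, except for $J_2(2D+2,D)$ and $Bil_2(D\times(D+2))$. Put $R=2^D-2$.

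For $J_2(2D+2,D)$ we have $\beta=8r+6$. Inequality \eqref{eqcrit} reads
\[
(10R+6)^2>2(8R+12)(6R+4),
\]
that is, $R^2-22R-15>0$. This holds for $D\ge5$.

For $Bil_2(D\times(D+2))$ we have $\beta=4r+3$. Inequality \eqref{eqcrit} reads
\[
(5R+2)^2>2(4R+6)(3R+4),
\]
that is, $R^2-48R-44>0$. This holds for $D\ge6$.

In both cases Proposition~\ref{crit} and Theorem~\ref{geo} complete the proof.
\end{proof}

\end{document}
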